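# A short proof of the Huang–Peng theorem on non-empty pairwise cross-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Peng determined the maximum weighted sum of the sizes of non-empty pairwise cross-intersecting uniform families. We prove their theorem, with all cases of equality, by one double-counting induction. The proof quotes no external result. In particular, it uses neither the Kruskal–Katona theorem nor its uniqueness results, and it needs no shifting, lexicographic order or unimodality argument.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $\binom Xk$ be the family of $k$-subsets of $X$. For a family $\mathcal A$ of subsets of $[n]$, put $\overline{\mathcal A}=\{[n]\setminus A:A\in\mathcal A\}$. Families $\mathcal A_1,\dots,\mathcal A_t$ are *pairwise cross-intersecting* if every member of $\mathcal A_i$ meets every member of $\mathcal A_j$ whenever $i\ne j$.

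Fix $t\ge2$, positive integers $k_1,\dots,k_t\le n$ and positive reals $d_1,\dots,d_t$. Put $m_i=\min_{j\ne i}k_j$. Given $i\in[t]$ and a set $S\subseteq[n]$ of size $s$, where $1\le s\le m_i$, the families

$$
\mathcal A_i=\Big\{A\in\tbinom{[n]}{k_i}:A\cap S\ne\emptyset\Big\},\qquad
\mathcal A_j=\Big\{A\in\tbinom{[n]}{k_j}:S\subseteq A\Big\}\quad(j\ne i)
\tag{1}
$$

are non-empty and pairwise cross-intersecting. For these families, $\sum_j d_j|\mathcal A_j|$ equals

$$
W_i(s)=d_i\binom n{k_i}-d_i\binom{n-s}{k_i}+\sum_{j\ne i}d_j\binom{n-s}{k_j-s}.
$$

In particular, $W_i(1)=\sum_j d_j\binom{n-1}{k_j-1}$.

The following is the main theorem of Huang and Peng [6, Theorem 1.9]. Part (b) completes their list of equality cases in the boundary case; see the remark in Section 3.

**Theorem 1.** *Let $\mathcal A_j\subseteq\binom{[n]}{k_j}$, $j\in[t]$, be non-empty pairwise cross-intersecting families. Suppose that $i\in[t]$ satisfies $|\mathcal A_i|\ge\binom{n-1}{k_i-1}$ and $n\ge k_i+k_j$ for all $j\ne i$. Then*

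$$
\sum_{j=1}^t d_j|\mathcal A_j|\le\max\{W_i(1),\,W_i(m_i)\}.
$$

**(a)** *If $n>k_i+m_i$, equality holds if and only if the families have the form (1), where $|S|\in\{1,m_i\}$ and $W_i(|S|)$ attains the maximum.*

**(b)** *If $n=k_i+m_i$, put $D=\sum_{j\ne i}d_j$. Equality holds if and only if there is a family $\mathcal B\subseteq\binom{[n]}{m_i}$ such that $\mathcal A_j=\mathcal B$ for all $j\ne i$, $\mathcal A_i=\binom{[n]}{k_i}\setminus\overline{\mathcal B}$, and*

$$
\begin{cases}
|\mathcal B|=1&\text{if }D<d_i,\\
1\le|\mathcal B|\le\binom{n-1}{m_i-1}&\text{if }D=d_i,\\
|\mathcal B|=\binom{n-1}{m_i-1}&\text{if }D>d_i.
\end{cases}
$$

When $t\ge3$, the family $\mathcal B$ in (b) is necessarily intersecting, since it occurs at least twice among the $\mathcal A_j$.

### Previous results and proofs

For two families with unit weights, the maximum was found by Hilton and Milner [5] when $k_1=k_2$, and by Frankl and Tokushige [2] in general. Shi, Frankl and Qian [13] proved a weighted theorem for two families; see also Kupavskii [10]. They asked for the maximum of $\sum_j|\mathcal A_j|$ for $t$ families of different uniformities. Huang, Peng and Wang [4] and, independently, Zhang and Feng [15] answered this question. Huang and Peng [6] treated arbitrary weights.

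The proof in [6] uses the Kruskal–Katona theorem to pass to lexicographic initial segments. It then establishes four local unimodality lemmas through a long nested induction.

The simplest earlier argument we know is that of Zhang and Feng [15], which develops the method of [13] and is written for unit weights. It has five steps:

1. Pass to lexicographic initial segments by the Kruskal–Katona theorem.
2. Trap these segments between the systems (1) for two consecutive values of $s$.
3. Use expansion in biregular bipartite graphs to move to one of these two systems.
4. Exclude $1<s<m_i$ by an inequality between binomial coefficients.
5. Recover the original extremal families from the uniqueness theorem of Füredi and Griggs [3] and Mörs [12].

Recent proofs of related sum bounds also go through Kruskal–Katona and lexicographic segments; see [7] and [14, Lemma 4.1].

### What is new

We replace all five steps with one lemma, proved from scratch in Section 2. It shows that the vector $(|\mathcal A_1|,\dots,|\mathcal A_t|)$ is bounded, coordinate by coordinate, by a convex combination of the size vectors of (1) for $s=1$ and $s=m_i$. This gives the bound for all weights at once, with nothing left to optimize. The same induction gives the equality cases.

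Two ideas are borrowed. Turning an intersection condition into a shadow condition by complementation goes back to Katona [8] and Daykin [1]. Splitting vertices into those of small and large degree, and then summing over vertices, comes from Keevash's proof [9] of Lovász's shadow bound [11]. Our lemma is a linearized form of that bound. The new observation is that the induction runs directly on convex combinations of two binomial coefficients, provided that the combination is reweighted at each step.

## 2. The lemma

**Lemma 2.** *Let $1\le k\le r\le M\le N$ be integers, let $0\le\theta\le1$, and put*

$$
c_p=(1-\theta)\binom Mp+\theta\binom Np .
$$

*Let $\mathcal F$ be a family of $r$-sets, and let $\mathcal G$ be a family of $k$-sets that contains all $k$-subsets of members of $\mathcal F$. If $|\mathcal G|\le c_k$, then*

$$
\frac{|\mathcal F|}{c_r}\le\frac{|\mathcal G|}{c_k}.
\tag{2}
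$$

*If moreover $k<r$, $\mathcal G\ne\emptyset$ and equality holds in (2), then $|\mathcal G|=c_k$ and $\mathcal G=\binom Xk$ for a set $X$ of size $M$ or $N$.*

*Proof.* We prove both assertions by induction on $r$. If $k=r$, then $\mathcal F\subseteq\mathcal G$ and we are done. This covers $r=1$. Assume now that $k<r$.

Since $c_1=(1-\theta)M+\theta N$, the number $\theta'=\theta N/c_1$ lies in $[0,1]$, and $1-\theta'=(1-\theta)M/c_1$. We shall use the induction hypothesis with the parameters $r-1,\ M-1,\ N-1,\ \theta'$. Accordingly, put

$$
c'_p=(1-\theta')\binom{M-1}p+\theta'\binom{N-1}p,
$$

which is positive for $0\le p\le r-1$. The identity $p\binom ap=a\binom{a-1}{p-1}$ gives

$$
p\,c_p=c_1\,c'_{p-1}\qquad(p\ge1).
\tag{3}
$$

Pascal's rule gives $c'_{k-1}+c'_k=(1-\theta')\binom Mk+\theta'\binom Nk$. Since $\theta'-\theta=\theta(1-\theta)(N-M)/c_1$, we obtain

$$
c'_{k-1}+c'_k-c_k=\frac{\theta(1-\theta)(N-M)}{c_1}\left[\binom Nk-\binom Mk\right]\ge0.
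\tag{4}
$$

Let $X$ be the union of the members of $\mathcal G$. Every member of $\mathcal F$ is a subset of $X$. For $v\in X$, put $\mathcal F_v=\{F\setminus\{v\}:v\in F\in\mathcal F\}$, and define $\mathcal G_v$ in the same way. We claim that

$$
\frac{|\mathcal F_v|}{c'_{r-1}}\le\frac{|\mathcal G_v|}{c'_{k-1}}\qquad\text{for every }v\in X.
\tag{5}
$$

*Case 1: $|\mathcal G_v|<c'_{k-1}$.* Since $|\mathcal G_v|\ge1=c'_0$, we have $k\ge2$. The family $\mathcal G_v$ contains all $(k-1)$-subsets of members of $\mathcal F_v$, so the induction hypothesis for $(\mathcal F_v,\mathcal G_v)$ gives (5). By its equality assertion, (5) is strict, because $k-1<r-1$ and $0<|\mathcal G_v|<c'_{k-1}$.

*Case 2: $|\mathcal G_v|\ge c'_{k-1}$.* The family $\mathcal H=\{G\in\mathcal G:v\notin G\}$ contains all $k$-subsets of members of $\mathcal F_v$. By (4),

$$
|\mathcal H|=|\mathcal G|-|\mathcal G_v|\le c_k-c'_{k-1}\le c'_k.
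\tag{6}
$$

As $k\le r-1$, the induction hypothesis applies to $(\mathcal F_v,\mathcal H)$ and gives

$$
\frac{|\mathcal F_v|}{c'_{r-1}}\le\frac{|\mathcal H|}{c'_k}\le1\le\frac{|\mathcal G_v|}{c'_{k-1}}.
\tag{7}
$$

This proves (5). Summing it over $v\in X$ yields $r|\mathcal F|/c'_{r-1}\le k|\mathcal G|/c'_{k-1}$. By (3), this is (2).

Suppose now that $\mathcal G\ne\emptyset$ and that equality holds in (2). Then (5) is an equality for every $v\in X$. Hence every $v$ falls under Case 2, with equality throughout (7) and therefore throughout (6). Thus

$$
|\mathcal G_v|=c'_{k-1}\ \text{ for all }v\in X,\qquad |\mathcal G|=c_k=c'_{k-1}+c'_k.
$$

Summing over $v$ gives $|X|\,c'_{k-1}=k|\mathcal G|=kc_k$, so $|X|=c_1$ by (3). Also (4) is an equality, so $\theta\in\{0,1\}$ or $M=N$. In each of these cases $c_1\in\{M,N\}$ and $c_k=\binom{c_1}k$. Therefore $|\mathcal G|=\binom{|X|}k$, and so $\mathcal G=\binom Xk$. ∎

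## 3. Proof of Theorem 1

Write $k=k_i$ and $m=m_i$. Put

$$
M=n-m,\qquad N=n-1,\qquad r_j=n-k_j\quad(j\ne i),\qquad \mathcal G=\binom{[n]}k\setminus\mathcal A_i.
$$

Then $1\le k\le r_j\le M\le N$. For $j\ne i$, the family $\overline{\mathcal A_j}$ consists of $r_j$-sets. All their $k$-subsets lie in $\mathcal G$, because a set disjoint from a member of $\mathcal A_j$ cannot belong to $\mathcal A_i$.

**The bound.** Choose $h\ne i$ with $k_h=m$. Since $\overline{\mathcal A_h}$ is a non-empty family of $M$-sets, $|\mathcal G|\ge\binom Mk$. Since $|\mathcal A_i|\ge\binom{n-1}{k-1}$, we also have $|\mathcal G|\le\binom Nk$. So we can choose $\theta\in[0,1]$ with $|\mathcal G|=c_k$, in the notation of Lemma 2. Applying the lemma to each pair $(\overline{\mathcal A_j},\mathcal G)$ gives

$$
|\mathcal A_j|\le c_{r_j}=(1-\theta)\binom{n-m}{k_j-m}+\theta\binom{n-1}{k_j-1}\qquad(j\ne i).
\tag{8}
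$$

By the choice of $\theta$,

$$
|\mathcal A_i|=\binom nk-c_k=(1-\theta)\left[\binom nk-\binom{n-m}k\right]+\theta\binom{n-1}{k-1}.
$$

Multiplying by the weights and adding, we get

$$
\sum_{j=1}^t d_j|\mathcal A_j|\le(1-\theta)W_i(m)+\theta W_i(1)\le\max\{W_i(1),W_i(m)\}.
$$

**Equality when $n>k+m$.** If the bound is attained, then (8) is an equality for $j=h$. Since $r_h=M>k$, Lemma 2 gives $\mathcal G=\binom Xk$, where $S=[n]\setminus X$ has size $m$ or $1$. Thus $\mathcal A_i$ consists of all $k$-sets meeting $S$.

For $j\ne i$, every member of $\overline{\mathcal A_j}$ is a subset of $X$, so every member of $\mathcal A_j$ contains $S$. Hence $\sum_jd_j|\mathcal A_j|\le W_i(|S|)$, with equality only for the families (1). This proves the necessity in (a). Sufficiency follows from the definition of $W_i$.

**Equality when $n=k+m$.** Now $k_j=m$ and $r_j=k=M$ for every $j\ne i$. Put $\mathcal B=\overline{\mathcal G}$. Then $\mathcal A_j\subseteq\mathcal B$ for all $j\ne i$, and the bounds on $|\mathcal G|$ read $1\le|\mathcal B|\le\binom{n-1}{m-1}$. Therefore

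$$
\sum_{j=1}^t d_j|\mathcal A_j|\le d_i\binom nk+(D-d_i)|\mathcal B|,
$$

with equality if and only if $\mathcal A_j=\mathcal B$ for all $j\ne i$. The right side is an affine function of $|\mathcal B|$ with slope $D-d_i$. It equals $W_i(m)$ at $|\mathcal B|=1$ and $W_i(1)$ at $|\mathcal B|=\binom{n-1}{m-1}$. This proves (b). ∎

**Remark.** Part (a) corresponds to cases (1) and (2) of [6, Theorem 1.9], with the $k_t$ printed there read as $m_i$. For $n=k_i+m_i$, the list in the arXiv version of [6] omits some extremal systems. For example, take $n=4$ and $k_j=2$, $d_j=1$ for all $j$.

- For $t=2$, the families $\{12,13,14,23\}$ and $\{12,13\}$ attain the bound $6$.
- For $t=3$, three copies of $\{12,13,23\}$ attain the bound $9$.

Neither system is on that list. Both are covered by (b), and by the unit-weight classification in [15].

## 4. The other two theorems of Huang and Peng

For completeness we deduce Theorems 1.10 and 1.11 of [6], which do not assume that any family is large. The second is stated there for $k_1>\dots>k_t$ and $d_1\ge\dots\ge d_t$. The weaker hypotheses below suffice.

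**Corollary 3.** *Let $k_1\ge\dots\ge k_t$ and $n\ge k_1+k_2$. Put $\sigma=\sum_jd_j\binom{n-1}{k_j-1}$ and $\lambda_i=W_i(m_i)$. The maximum of $\sum_jd_j|\mathcal A_j|$ over all non-empty pairwise cross-intersecting families $\mathcal A_j\subseteq\binom{[n]}{k_j}$ is*

$$
\max\{\sigma,\lambda_1,\dots,\lambda_t\}.
$$

*If $d_1\ge d_j$ for all $j$, this maximum equals $\max\{\sigma,\lambda_1\}$.*

*Proof.* If $|\mathcal A_j|<\binom{n-1}{k_j-1}$ for all $j$, the sum is less than $\sigma$. Otherwise Theorem 1 applies for some $i$. The systems (1) attain each of $\sigma,\lambda_1,\dots,\lambda_t$. This proves the first assertion.

Now suppose that $d_1\ge d_j$ for all $j$, and let $i\ge2$. If $k_i=k_1$, then $m_i=m_1$ and

$$
\lambda_1-\lambda_i=(d_1-d_i)\left[\binom n{k_1}-\binom{n-m_1}{k_1}-\binom{n-m_1}{k_1-m_1}\right]\ge0,
$$

since the bracket counts the $k_1$-sets that meet $[m_1]$ without containing it.

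If $k_i<k_1$, put $u(p)=\binom{n-1}p-\binom{n-m_i}p\ge0$. Then

$$
\lambda_i-\sigma=d_i\,u(k_i)-\sum_{j\ne i}d_j\,u(n-k_j)\le d_1\big(u(k_i)-u(n-k_1)\big).
$$

The ratio $u(p)/\binom{n-1}p$ is the probability that a uniformly random $p$-subset of $[n-1]$ meets a fixed subset of size $m_i-1$. It is therefore non-decreasing in $p$. Moreover, $k_i\le n-k_1\le n-1-k_i$, so $\binom{n-1}{k_i}\le\binom{n-1}{n-k_1}$. Together these give $u(k_i)\le u(n-k_1)$, and hence $\lambda_i\le\sigma$. ∎
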